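\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\hs{\bar{\mathbb{S}}^n_+}
\def\bb{\bar{\mathbb{B}}^{n+1}}
\def\cc{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\O{\Omega}
\def\S{\Sigma}
\def\p{\partial}
\def\e{\varepsilon}
\def\g{\gamma}
\def\s{\sigma}
\def\om{\omega}
\def\la{\lambda}
\def\n{\nabla}
\def\<{\langle}
\def\>{\rangle}
\def\div{\operatorname{div}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Guan-Li type flow with arbitrary contact angle]{Guan-Li type mean curvature flow in a ball for all contact angles and all star-shaped initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

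\begin{abstract}
We study the volume preserving Guan-Li type mean curvature flow with capillary boundary in a geodesic ball of a space form. For every contact angle $\theta\in(0,\pi)$ and every measurable star-shaped initial set of non-trivial volume, the flow has a unique solution which is smooth and strictly star-shaped for all positive times. It converges exponentially to a spherical cap. We determine the optimal rate, and the constants depend on the initial set only through its volume. We also remove the restriction on the contact angle for the non-compact umbilical supports in hyperbolic space.
\end{abstract}

\subjclass[2020]{53E10, 35K93}
\maketitle

\section{Introduction}

Let $n\ge1$ and $k>-1$. We equip the closed unit ball $\bb\subset\rr^{n+1}$ with the metric
$$\bar g=(1+k|x|^2)^{-2}\delta$$
of constant curvature $4k$, where $\delta=\<\cdot,\cdot\>$ is the Euclidean metric. The case $k=0$ is the Euclidean ball, and up to scaling every geodesic ball in $\rr^{n+1}$, $\mathbb H^{n+1}$ or $\mathbb S^{n+1}$ arises in this way. We write $|\O|$ for the $\bar g$-volume of a set $\O$, and $\bar N$ for the outer unit normal of $\p\mathbb B^{n+1}$. Fix a Euclidean unit vector $e$ and put
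$$X_e=\<x,e\>x-\frac{|x|^2+1}{2}e,\qquad Y_e=(1+k)e+2kX_e,\qquad V_e=\frac{(1+k)\<x,e\>}{1+k|x|^2}.$$

Consider smooth, compact, properly embedded hypersurfaces $\S_t\subset\bb$, each of which cuts off a relatively open domain $\O_t\ni e$. Let $\nu$ be the unit normal pointing out of $\O_t$ and $H$ the corresponding mean curvature. For a contact angle $\theta\in(0,\pi)$, the Guan-Li type flow is
\begin{equation}\label{flow}
\left\{
\begin{aligned}
\bar g(\p_tx,\nu)&=nV_e+n\cos\theta\,\bar g(Y_e,\nu)-H\bar g(X_e,\nu)&&\text{on }\S_t,\\
\bar g(\nu,\bar N)&=-\cos\theta&&\text{on }\p\S_t.
\end{aligned}\right.
\end{equation}
Solutions are understood up to reparametrization. For $k=0$ and $\theta=\pi/2$ this is the free boundary flow of Wang-Xia \cite{WX}. For $k=0$ and general $\theta$ it is the flow of Wang-Weng \cite{WW}.

The conformal Killing field $X_e$ vanishes at $\pm e$. Its non-constant integral curves in $\bb$ are the diameter and the circular arcs running from $e$ to $-e$. We use the notion of star-shapedness of \cite{WX}, extended to sets.

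\begin{definition}
1) A measurable set $\O\subset\bb$ is {\rm star-shaped} if, for every $q\in\O\setminus\{\pm e\}$, it contains the part of the integral curve of $X_e$ between $e$ and $q$.

2) A hypersurface $\S$ as above is {\rm strictly star-shaped} if $\bar g(X_e,\nu)>0$ on $\S$.
\end{definition}

The model hypersurfaces are the spherical caps
$$\cc_b=\big\{x\in\bb:\ 2\cosh b\,\<x,e\>-\sinh b\,(1+|x|^2)=\cot\theta\,(1-|x|^2)\big\},\quad b\in\rr,$$
one of which is a flat $n$-ball. They are strictly star-shaped stationary solutions of \eqref{flow}. The volume of the enclosed domain $\widehat\cc_b$ takes each value in $(0,|\bb|)$ exactly once. With $h=\bar g(X_e,\nu)$, let
\begin{equation}\label{eig}
\Lambda_b=\min\left\{\frac{\int_{\cc_b}h^2|\n^{\cc_b}f|^2\,dA}{\int_{\cc_b}hf^2\,dA}:\ f\not\equiv0,\ \int_{\cc_b}hf\,dA=0\right\}>0 .
\end{equation}
This is the first non-zero Neumann eigenvalue of $-h^{-1}\div(h^2\n\,\cdot)$ on $\cc_b$. In the main theorem, the $C^j$-distance of two strictly star-shaped hypersurfaces means that of their graph functions, which are defined in Section 2.

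\begin{theorem}\label{main}
Let $n\ge1$, $k>-1$ and $\theta\in(0,\pi)$. Let $\O_0\subset\bb$ be a star-shaped set with $0<|\O_0|<|\bb|$, and let $b$ be determined by $|\widehat\cc_b|=|\O_0|$.
\begin{itemize}
\item[(i)] There is a unique smooth, strictly star-shaped solution $\{\S_t\}_{t>0}$ of \eqref{flow} with $|\O_t\triangle\O_0|\to0$ as $t\to0$. It satisfies $|\O_t|=|\O_0|$. For two initial sets $\O_0,\tilde\O_0$ one has $|\tilde\O_t\setminus\O_t|\le|\tilde\O_0\setminus\O_0|$.
\item[(ii)] For every $j\ge0$ there is a constant $C$, depending only on $j,n,k,\theta$ and $|\O_0|$, such that
$$\operatorname{dist}_{C^j}(\S_t,\cc_b)\le Ce^{-\Lambda_bt}\qquad\text{for all }t\ge1.$$
\item[(iii)] The rate is optimal. There are a solution with the same volume and a constant $c_0>0$ such that $|\O_t\triangle\widehat\cc_b|\ge c_0e^{-\Lambda_bt}$ for all $t>0$.
\end{itemize}
\end{theorem}

Each hypothesis is necessary for (i). The volume is preserved, so it cannot be $0$ or $|\bb|$. An $L^1$-limit of star-shaped sets is star-shaped up to a null set. For $\theta\in\{0,\pi\}$ the boundary condition forces $\bar g(X_e,\nu)=0$ on $\p\S_t$. Note also that \eqref{flow} is backward parabolic wherever $\bar g(X_e,\nu)<0$.

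If the initial set is bounded by a hypersurface, the initial condition holds in the usual sense.

\begin{corollary}\label{coro}
Let $\theta\in(0,\pi)$, and let $\S_0\subset\bb\setminus\{\pm e\}$ be a compact topological hypersurface meeting each non-constant integral curve of $X_e$ exactly once. Then the solution starting from the domain enclosed by $\S_0$ converges uniformly to $\S_0$ as $t\to0$. If $\S_0$ is smooth, strictly star-shaped and has contact angle $\theta$, then the solution is classical up to $t=0$. In particular, the classical solution exists for all time and converges exponentially to a spherical cap, for every angle, dimension and volume.
\end{corollary}

Flows of this type were introduced for closed hypersurfaces by Guan-Li \cite{GL} and Guan-Li-Wang \cite{GLW}. The speed in \eqref{flow} is, up to normalization, the integrand of the Minkowski formula of Wang-Xia \cite{WX1}. For $k=0$, $\theta=\pi/2$ and $n\ge2$, convergence from smooth strictly star-shaped free boundary data is the main theorem of \cite{WX}. There the convergence is shown to be exponential, with an unspecified rate, unless $n=2$ and the volume is that of a half ball. Wang-Weng \cite{WW} proved long time existence and subsequential convergence for capillary data under the condition
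\begin{equation}\label{old}
|\cos\theta|<\frac{3n+1}{5n-1}.
\end{equation}
Geodesic balls in other space forms were treated by Qiang-Weng-Xia \cite{QWX} for $\theta=\pi/2$ and by Mei-Weng \cite{MW} under \eqref{old}. For $\theta\le\pi/2$, condition \eqref{old} can be traded for a convexity assumption: see Hu-Wei-Yang-Zhou \cite{HWYZ} and, for fully nonlinear flows, Pan-Scheuer \cite{PS}. For star-shaped data the whole range of angles was reached in the Euclidean half-space by Mei-Wang-Weng \cite{MWW}. Theorem \ref{main} removes \eqref{old} in the ball. To our knowledge, the smoothing of rough data, the optimal rate and the uniformity in the initial data are new even for $k=0$ and $\theta=\pi/2$.

The proof also applies to non-compact supports. Let $\zeta\in\rr^{n+1}$ with $|\zeta|\in\{0,1\}$, and set
$$\mathcal P_\zeta=\{x\in\rr^{n+1}:x_{n+1}\ge0,\ 1+\<\zeta,x\>>0\},\qquad\bar g=(1+\<\zeta,x\>)^{-2}\delta .$$
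For $\zeta=0$ this is a Euclidean half-space. For $|\zeta|=1$ it is a domain in $\mathbb H^{n+1}$ bounded by a horosphere, an equidistant hypersurface or a totally geodesic hyperplane; $\zeta=E_{n+1}$ gives a horoball. In $\mathcal P_\zeta$ we consider \eqref{flow} with $X_e,Y_e,V_e$ replaced by
$$X=x,\qquad Y=-E_{n+1}-\zeta_{n+1}x,\qquad V=(1+\<\zeta,x\>)^{-1}.$$
The origin plays the role of $e$, and the caps are
$$\cc_b=\{x_{n+1}\ge0:\ |x+r\cos\theta\,E_{n+1}|=r\},\qquad r=e^{-b}/\sin\theta .$$

\begin{theorem}\label{main2}
Let $n\ge1$ and $\theta\in(0,\pi)$. Let $\O_0\subset\mathcal P_\zeta$ be a star-shaped set of positive volume which is enclosed by some cap $\cc_{b_0}\subset\mathcal P_\zeta$. Then conclusions {\rm(i)--(iii)} of Theorem \ref{main} hold, with $C$ depending only on $j,n,\zeta,\theta,b_0$ and $|\O_0|$.
\end{theorem}

In a horoball or a Euclidean half-space, being enclosed by a cap just means being bounded. Guo \cite{Guo1} treated the horoball under \eqref{old} and raised the problem of removing this condition. Totally geodesic supports were studied by Chai-Chen \cite{CC}, and general umbilical supports by Guo \cite{Guo2}. The theorem of \cite{Guo2} also assumes an enclosing cap, and in addition it restricts both the size of that cap and the angle. We do not know whether the enclosing cap can be dispensed with for these supports.

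The proof of Theorem \ref{main} starts from the M\"obius coordinates of \cite{WX}, in which we write the flow as a scalar conservation law on a hemisphere. This is the graph form of the divergence identity behind the Minkowski formula, see \cite{WX1} and \cite[Section 2.3]{WW}. It gives an $L^1$-contraction, by an argument which is classical for conservation laws \cite{Kr}. Combined with Moser's iteration \cite{Mo}, it also gives a $C^0$ estimate depending only on the volume. The main step is a gradient estimate, valid for all $\theta$ and independent of the initial gradient. Correcting the area element by a multiple of $\cos\theta$ is a standard device in capillarity, see \cite{Ko,WW}. We choose the correction so that it reproduces the first order part of the equation, and we then multiply by the length of $X_e$. This weight is the analogue of working with the gradient of the radial distance in \cite{GLW}. With these choices the terms of indefinite sign cancel to leading order.

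Section 2 derives the scalar flow. Section 3 contains the contraction property and the $C^0$ and $C^1$ estimates. Theorem \ref{main}, Corollary \ref{coro} and Theorem \ref{main2} are proved in Section 4.

\section{A scalar flow}

We take $e=E_{n+1}$, drop the subscript $e$, and write $c=\cos\theta$. Points of the closed hemisphere $\hs$ are denoted by $y=(y',z)$, with $z=y_{n+1}\ge0$. The round metric is $\s$. On $\hs$, the symbols $\n$, $\div$, $\<\cdot,\cdot\>$, $|\cdot|$ and $\int$ refer to $\s$. The outer unit conormal of $\p\hs$ is $\mu=-\n z$. A linear function $\ell(y)=\<\zeta,y\>$, for instance $z$ itself, satisfies
\begin{equation}\label{lin}
\n^2\ell=-\ell\s,\qquad\<\n\ell,\n z\>=\zeta_{n+1}-\ell z .
\end{equation}

The M\"obius transformation of \cite[Section 2]{WX}, written with $\rho=e^s$, is the diffeomorphism
$$\hs\times\rr\to\bb\setminus\{\pm e\},\qquad(y,s)\mapsto x=\frac{(y',\sinh s)}{\cosh s+z}.$$
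In these coordinates
$$\delta=\frac{ds^2+\s}{(\cosh s+z)^2},\qquad X=-\p_s,\qquad|x|^2=\frac{\cosh s-z}{\cosh s+z}.$$
The constant field $e$ is the Euclidean gradient of $x_{n+1}$, so
$$e=(1+z\cosh s)\p_s-\sinh s\,\n z.$$
It follows that
\begin{equation}\label{model}
\begin{gathered}
\bar g=\psi^{-2}(ds^2+\s),\qquad\psi(y,s)=\la(s)+\ell(y),\qquad\ell(y)=\<\zeta,y\>,\\
X=-\p_s,\qquad V=\frac{\la'}{\psi},\qquad Y=(\zeta_{n+1}+z\la)\p_s-\la'\n z,
\end{gathered}
\end{equation}
where $\la=(1+k)\cosh s$ and $\zeta=(1-k)E_{n+1}$. Since $\psi=(1+k|x|^2)(\cosh s+z)$, we have
\begin{equation}\label{growth}
C^{-1}e^{|s|}\le\psi\le Ce^{|s|}.
\end{equation}
In $\mathcal P_\zeta$, the substitution $x=e^{-s}y$ gives \eqref{model} on $\{\psi>0\}$, with $\la=e^s$. In both cases
$$\la''=\la>0 .$$
The rest of this section and Propositions \ref{contr} and \ref{C1} apply to both geometries.

Up to a null set, a star-shaped set has the form $\O=\{s>u(y)\}$ with a measurable function $u:\hs\to[-\infty,\infty]$. Its volume is
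$$|\O|=\int M(y,u),\qquad\text{where}\quad M(y,s)=\int_s^\infty\psi(y,r)^{-n-1}dr .$$
The strictly star-shaped hypersurfaces are the graphs $\{s=u(y)\}$ of functions $u\in C^\infty(\hs)$. For such a graph put
$$v=\sqrt{1+|\n u|^2},\qquad\om(p)=\frac{p}{\sqrt{1+|p|^2}},\qquad\xi=\om(\n u)-c\n z .$$
We abbreviate $\om=\om(\n u)$. Unless an argument is shown, $\psi,\la,\la'$ are evaluated at $s=u$. Thus $\n\psi=\la'\n u+\n\ell$.

\begin{prop}
A family of strictly star-shaped hypersurfaces solves \eqref{flow} if and only if its graph function satisfies
\begin{equation}\label{scalar}
\left\{\begin{aligned}
\psi^{-n-1}\p_tu&=\div(\psi^{-n}\xi)&&\text{in }\hs,\\
\<\xi,\mu\>&=0&&\text{on }\p\hs .
\end{aligned}\right.
\end{equation}
\end{prop}

\begin{proof}
We have $\nu=\psi\hat\nu$, where $\hat\nu=(\n u-\p_s)/v$ is the unit normal in the product metric. The mean curvature in the product metric is $\div\om$. By the conformal transformation law and \eqref{model},
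\begin{gather*}
H=\psi\div\om+\frac nv\big(\la'-\<\n u,\n\ell\>\big),\qquad\bar g(X,\nu)=\frac1{\psi v},\\
\bar g(Y,\nu)=-\frac{\zeta_{n+1}+z\la+\la'\<\n z,\n u\>}{\psi v}=-\frac{z\psi+\<\n\psi,\n z\>}{\psi v}.
\end{gather*}
The last equality uses \eqref{lin}. The normal velocity of the graph is $-\p_tu/(\psi v)$. Hence the first equation of \eqref{flow} reads
\begin{align*}
\p_tu&=-n\la'v+nc\big(z\psi+\<\n\psi,\n z\>\big)+H\\
&=\psi(\div\om+ncz)-n\<\n\psi,\om-c\n z\>.
\end{align*}
Since $\Delta z=-nz$, this is
\begin{equation}\label{nondiv}
\p_tu=\psi\div\xi-n\<\n\psi,\xi\>,
\end{equation}
which is the first equation of \eqref{scalar}. On the boundary $\bar N=\psi\mu$, so $\bar g(\nu,\bar N)+c=\<\om,\mu\>+c=\<\xi,\mu\>$.
\end{proof}

The equation of the cap $\cc_b$ becomes $\sinh(s-b)=z\cot\theta$. So $\cc_b$ is the graph of
$$\g_b=b+\operatorname{arsinh}(z\cot\theta).$$
Using $|\n z|^2=1-z^2$ we find $\om(\n\g_b)=c\n z$. Hence $\g_b$ is a stationary solution, and for every $u$,
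$$\xi=\om(\n\g_b+\n w)-\om(\n\g_b),\qquad\text{where }w=u-\g_b .$$
Put $\Theta(q)=\min\{|q|,|q|^2\}$. There is a constant $C=C(n,\theta)$ such that
\begin{equation}\label{mono}
\<\xi,\n w\>\ge C^{-1}\Theta(\n w),\qquad|\xi|^2+|\xi-D\om(\n\g_b)\n w|\le C\,\Theta(\n w).
\end{equation}
For the first inequality, write $\xi=\int_0^1D\om(\n\g_b+\tau\n w)\n w\,d\tau$. Then use $D\om(p)\ge(1+|p|^2)^{-3/2}\,\mathrm{Id}$ and $|\n\g_b|\le|\cot\theta|$, keeping only those $\tau$ with $\tau|\n w|\le1$. The second inequality holds because $\om$, $D\om$ and $D^2\om$ are bounded.

Finally, let $m(y,r)=\psi(y,\g_b(y)+r)^{-n-1}$. We multiply \eqref{scalar} by $g(w)$, where $g$ is locally Lipschitz, and integrate by parts. This gives
\begin{equation}\label{entropy}
\frac d{dt}\int\Big(\int_0^wg(r)m(y,r)\,dr\Big)=-\int g'(w)\,\psi^{-n}\<\xi,\n w\> .
\end{equation}

\section{A priori estimates}

In this section a solution is a smooth solution of \eqref{scalar} on $\hs\times(0,T)$. Nothing is assumed at $t=0$.

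\begin{prop}\label{contr}
Along a solution, $|\O_t|$ is constant. For two solutions $u$ and $\tilde u$, the volume $|\tilde\O_t\setminus\O_t|$ is non-increasing. In particular, the inequality $u\le\tilde u$ is preserved.
\end{prop}

\begin{proof}
We have $\p_tM(y,u)=-\div(\psi^{-n}\xi)$ and $\<\xi,\mu\>=0$, which gives the first claim.

The function $d=M(y,\tilde u)-M(y,u)$ has the sign of $u-\tilde u$, and $\int d_+=|\tilde\O_t\setminus\O_t|$. Fix $t$ and let $G_\e=\{0<u-\tilde u<\e\}$. Integration by parts gives
\begin{multline*}
\int\min\Big\{\frac{(u-\tilde u)_+}{\e},1\Big\}\,\p_td\\
=-\frac1\e\int_{G_\e}\big\<\psi^{-n}(\xi-\tilde\xi)+(\psi^{-n}-\tilde\psi^{-n})\tilde\xi,\ \n(u-\tilde u)\big\>.
\end{multline*}
Since $\om$ is monotone, $\<\xi-\tilde\xi,\n(u-\tilde u)\>\ge0$. Moreover $|\psi^{-n}-\tilde\psi^{-n}|\le C\e$ on $G_\e$. So the right hand side is at most $C|G_\e|$, which tends to $0$ as $\e\to0$. Thus $\int_{\{d>0\}}\p_td\le0$ for every $t$, and we integrate this in time.
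\end{proof}

Comparison with the caps shows that, in the ball, $\max(u-\g_0)$ is non-increasing and $\min(u-\g_0)$ is non-decreasing. The next estimate does not involve the initial height at all.

\begin{prop}\label{C0}
Let $u$ be a solution in the ball with $\e_0\le|\O_t|\le|\bb|-\e_0$ for some $\e_0>0$. Then
$$e^{|u|}\le C\Big(1+\frac1t\Big),\qquad C=C(n,k,\theta,\e_0).$$
\end{prop}

\begin{proof}
Take $b=0$ in the definitions of $w$ and $m$. By \eqref{growth}, $m(y,r)$ is comparable to $e^{-(n+1)|r|}$. Hence for every $r_0>0$,
$$\e_0\le|\O_t|=\int\Big(\int_w^\infty m\,dr\Big)\le C\,|\{w\le r_0\}|+Ce^{-(n+1)r_0}.$$
Fix $r_0$ so large that the last term is at most $\e_0/2$, and put $F=\exp\big((w-r_0)_+\big)$. At each time, $F=1$ on a set of measure at least $\e_0/(2C)$. Let $\chi=(n+1)/n$ and $p\ge1$. The Sobolev-Poincar\'e inequality for $F^{p+1}-1$ gives
\begin{equation}\label{sob}
\|F^{p+1}\|_{L^\chi}\le C\int|\n F^{p+1}|+C .
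\end{equation}
Here and below the constants do not depend on $p$.

Define
$$g_p(r)=e^{(n+1+p)(r-r_0)_+}-1,\qquad I_p(t)=p\int\Big(\int_0^wg_p(r)m(y,r)\,dr\Big).$$
The bounds for $m$ imply
\begin{equation}\label{Ip}
0\le I_p\le C\|F\|_{L^p}^p,\qquad\|F\|_{L^1}\le C(I_1+1).
\end{equation}
On $\{w>r_0\}$ we have $\psi\le CF$. So \eqref{entropy} and \eqref{mono} give
$$I_p'\le-C^{-1}(p+1)^2\int F^{p+1}\,\Theta(\n\log F).$$
For $0<\eta\le1$ one has $\Theta(q)\ge\eta|q|-\eta^2$. We take $\eta=\e/(p+1)$ with $0<\e\le1$ and get
$$(p+1)^2\int F^{p+1}\,\Theta(\n\log F)\ge\e\int|\n F^{p+1}|-\e^2\int F^{p+1}.$$
By \eqref{sob} and H\"older's inequality, we can choose $\e$ small, independently of $p$, so that
\begin{equation}\label{moser}
I_p'\le-C^{-1}\|F\|_{L^{(p+1)\chi}}^{p+1}+C .
\end{equation}
For $p=1$, \eqref{Ip} and \eqref{moser} give $I_1'\le-C^{-1}I_1^2+C$. By ODE comparison,
\begin{equation}\label{L1}
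\|F(\cdot,t)\|_{L^1}\le C(I_1(t)+1)\le C(1+1/t).
\end{equation}

Now fix $t\le1$ with $t<T$. Set $t_0=t/2$, $p_0=1$ and $p_{j+1}=\chi(p_j+1)$. Given $t_j$, integrate \eqref{moser} with $p=p_j$ over $[t_j,t_j+2^{-j-2}t]$. By \eqref{Ip}, this interval contains a time $t_{j+1}$ with
$$\|F(\cdot,t_{j+1})\|_{L^{p_{j+1}}}^{p_j+1}\le C2^jt^{-1}\|F(\cdot,t_j)\|_{L^{p_j}}^{p_j}+C .$$
Hence the numbers $N_j=\max\{\|F(\cdot,t_j)\|_{L^{p_j}},1/t\}\ge1$ satisfy
$$N_{j+1}\le(C2^j)^{1/(p_j+1)}N_j .$$
Since $p_j\ge\chi^j$, the product of these factors converges. With \eqref{L1} we obtain $N_j\le CN_0\le C/t$. The times $t_j$ increase to some $t_*\le t$, and $F$ is continuous, so $\max F(\cdot,t_*)\le C/t$. As $\max F$ is non-increasing, $e^w\le C(1+1/t)$ on all of $(0,T)$.

The bounds for $m$ and $\psi$ and the first inequality in \eqref{mono} are unchanged when $(r,w,\xi)$ is replaced by $(-r,-w,-\xi)$. The same argument, starting from $|\bb\setminus\O_t|\ge\e_0$, therefore bounds $e^{-w}$.
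\end{proof}

We come to the gradient estimate.

\begin{prop}\label{C1}
Let $\theta\in(0,\pi)$, and let $u$ be a solution with $|u|\le K$ and $\psi\ge1/K$. Then
$$v\le C\Big(1+\frac1t\Big),$$
where $C$ depends only on $n,\theta,K$ and the ambient metric.
\end{prop}

\begin{proof}
Replacing $t$ by $t+\e$ and letting $\e\to0$ at the end, we may assume that $u$ is smooth up to $t=0$. The constants in $O(\cdot)$ have the same dependence as $C$. We write $\xi(f)=\<\xi,\n f\>$, and note that $|\xi|\le2$.

\smallskip
\noindent{\it Step 1. Identities.} Put
$$W=v-c\<\n z,\n u\>,\qquad Q=\div\xi,\qquad a^{ij}=\frac1v(\s^{ij}-\om^i\om^j),$$
and $\LL f=\div(a\n f)$. Then $(1-|c|)v\le W\le2v$, and
$$\xi(u)=W-\frac1v,\qquad a\n u=\frac{\om}{v^2}.$$
Let $S=\n\om$, that is, $S^i_j=\n_j\om^i=a^{il}u_{lj}$. At a given point we use an orthonormal frame with $\n u=|\n u|e_1$, and let Greek indices run from $2$ to $n$. In this frame $a=\operatorname{diag}(v^{-3},v^{-1},\dots,v^{-1})$. We define $A\ge0$ by
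\begin{equation}\label{A}
A^2=\tr(S^2)=\frac{u_{11}^2}{v^6}+\frac2{v^4}\sum_\alpha u_{1\alpha}^2+\frac1{v^2}\sum_{\alpha,\beta}u_{\alpha\beta}^2 .
\end{equation}
Thus $|\tr S|\le\sqrt n\,A$ and $|\<S\om,\om\>|\le A$. From $v^{-2}=1-|\om|^2$ and $v_j=\om^lu_{lj}$ we get
\begin{equation}\label{divs}
\div\frac{\om}{v^2}=\frac{\tr S}{v^2}-2\<S\om,\om\>,\qquad
\n_ja^{ij}=-\frac{2(S\om)^i+\om^i\tr S}{v}.
\end{equation}
Since $\n^2z=-z\s$,
\begin{equation}\label{dW}
W_i=\xi^ju_{ji}+czu_i,\qquad\n\xi=S+cz\,\mathrm{Id}.
\end{equation}
In particular $Q=O(1+A)$, and
\begin{equation}\label{xixi}
\n_\xi\xi=a\n W+cz\Big(\xi-\frac{\om}{v^2}\Big).
\end{equation}
The Ricci identity on the sphere reads
$$\xi(Q)=\div(\n_\xi\xi)-\tr\big((\n\xi)^2\big)-(n-1)|\xi|^2.$$
Inserting \eqref{divs}--\eqref{xixi}, we obtain
\begin{equation}\label{bochner}
\xi(Q)=\LL W-A^2+O(1+A).
\end{equation}

For a constant $L>0$, to be fixed in Step 2, consider
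$$P=\log(tW)-\phi,\qquad\phi=\log\psi-Lz .$$
We have
\begin{equation}\label{dphi}
\n\phi=\frac{\la'}{\psi}\n u+Z,\qquad Z=\frac{\n\ell}{\psi}-L\n z .
\end{equation}
Fix $T'<T$, and let $(y_0,t_0)$ be a maximum point of $P$ on $\hs\times(0,T']$.

\smallskip
\noindent{\it Step 2. The point $y_0$ is interior.} Along $\p\hs$ we have $z=0$, and $\xi$ is tangent to $\p\hs$, which is totally geodesic. Hence $\<\n_\xi\xi,\mu\>=0$. (If $n=1$, then $\xi=0$ there.) By \eqref{xixi}, $\<a\n W,\mu\>=0$. Moreover $\<\om,\mu\>=-c$, so
$$\<a\n z,\mu\>=-\<a\mu,\mu\>=-\frac{\sin^2\theta}{v}.$$
Also $|a\n\psi|/\psi=|\la'v^{-2}\om+a\n\ell|/\psi\le C_0/v$, with $C_0$ independent of $L$. We fix $L=(C_0+1)/\sin^2\theta$. Then $\<a\n P,\mu\><0$ on $\p\hs$. At a boundary maximum, however, $\n P$ is a non-negative multiple of $\mu$, and so $\<a\n P,\mu\>\ge0$. Thus $y_0\notin\p\hs$.

From now on we compute at $(y_0,t_0)$, where
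$$\n W=W\n\phi,\qquad\LL P\le0,\qquad\p_tP\ge0 .$$
We claim that
\begin{equation}\label{claim}
t_0W\le C(1+t_0).
\end{equation}
If $|\om|<(1+|c|)/2$, then $v$ is bounded in terms of $\theta$ and \eqref{claim} is clear. So we assume $|\om|\ge(1+|c|)/2$. Then $\xi^1=|\om|-cz_1\ge(1-|c|)/2$.

\smallskip
\noindent{\it Step 3. The second order terms.} By \eqref{dW} and \eqref{dphi}, the equation $\n W=W\n\phi$ gives
\begin{equation}\label{crit}
\xi^ju_{j\alpha}=O(v),\qquad\xi^ju_{j1}=O(v^2).
\end{equation}
By \eqref{A}, $|u_{\alpha\beta}|\le vA$. As $\xi^1$ is bounded below, we deduce first that $u_{1\alpha}=O(v+vA)$ and then that $u_{11}=O(v^2+vA)$. The components of $S\om$ are $|\om|u_{11}/v^3$ and $|\om|u_{1\alpha}/v$. Therefore
$$|S\om|=O(1+A),\qquad\<S\om,\om\>=O\Big(\frac{1+A}{v}\Big),$$
and both expressions in \eqref{divs} are $O((1+A)/v)$. By \eqref{dphi},
$$\LL\phi=\frac{\la'}{\psi}\div\frac{\om}{v^2}+\frac1{v^2}\Big\<\n\frac{\la'}{\psi},\om\Big\>+Z_i\n_ja^{ij}+a^{ij}\n_jZ_i .$$
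The second term is $O(1/v)$, because $\n(\la'/\psi)=O(v)$. So is the last one, because $\n_jZ_i=-\la'\psi^{-2}u_j\ell_i+O(1)$ and $a\n u=\om/v^2$. Hence $\LL\phi=O((1+A)/v)$. From \eqref{dphi} we also get
\begin{equation}\label{aphi}
a\n\phi=O(1/v),\qquad\<a\n\phi,\n\phi\>=O(1/v).
\end{equation}
Now $0\ge\LL P=W^{-1}\LL W-\<a\n\phi,\n\phi\>-\LL\phi$, so $\LL W\le C(1+A)$. By \eqref{bochner},
\begin{equation}\label{xiQ}
\xi(Q)\le-A^2+C(1+A).
\end{equation}

\smallskip
\noindent{\it Step 4. The time derivative.} By \eqref{nondiv}, $\p_tu=\psi Q-n\xi(\psi)$, where
\begin{equation}\label{xipsi}
\xi(\psi)=\la'\Big(W-\frac1v\Big)+\xi(\ell)=\la'W+O(1).
\end{equation}
Since $\p_tW=\xi(\p_tu)$ and $\p_t\phi=\la'\p_tu/\psi$, we have
\begin{align}
\p_tW&=\xi(\psi)Q+\psi\,\xi(Q)-n\,\xi(\xi(\psi)),\label{Wt}\\
W\p_t\phi&=\la'WQ-n\la'W\frac{\xi(\psi)}{\psi}.\label{phit}
\end{align}
Differentiating the first equality in \eqref{xipsi} gives
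$$\xi(\xi(\psi))=\la''\Big(W-\frac1v\Big)^2+\la'\xi(W)-\la'\xi\Big(\frac1v\Big)+\xi(\xi(\ell)).$$
We estimate the last three terms. First,
$$\xi(W)=W\xi(\phi)=W\frac{\xi(\psi)}{\psi}+O(W).$$
Next, $\xi(1/v)=-v^{-2}|\om|\,\xi^ju_{j1}=O(1)$ by \eqref{crit}. Finally, $\n_\xi\xi=O(1)$ by \eqref{xixi} and \eqref{aphi}, so
$$\xi(\xi(\ell))=-\ell|\xi|^2+\<\n_\xi\xi,\n\ell\>=O(1).$$
Using $\la''=\la$ and $W\ge1-|c|$, we arrive at
$$\xi(\xi(\psi))=\la W^2+\la'W\frac{\xi(\psi)}{\psi}+O(W).$$
We insert this in \eqref{Wt} and subtract \eqref{phit}. The terms $n\la'W\xi(\psi)/\psi$ cancel, and
$$\p_tW-W\p_t\phi=\big(\xi(\psi)-\la'W\big)Q+\psi\,\xi(Q)-n\la W^2+O(W).$$
The coefficient of $Q$ is bounded by \eqref{xipsi}. Together with \eqref{xiQ} this yields
\begin{align*}
0\le W\p_tP&\le\frac W{t_0}-\psi A^2+C(1+A)-n\la W^2+CW\\
&\le\frac W{t_0}-n\la W^2+CW .
\end{align*}
As $\la$ has a positive lower bound, \eqref{claim} follows.

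The function $\phi$ is bounded. So \eqref{claim} implies $T'W(\cdot,T')\le C(1+T')$ on $\hs$. Since $T'<T$ is arbitrary, the proof is complete.
\end{proof}

\section{Global convergence}

Problem \eqref{scalar} can be written as
$$\p_tu=\div(\psi\xi)-(n+1)\<\n\psi,\xi\>,\qquad\<\psi\xi,\mu\>=0 .$$
This is a quasilinear equation in divergence form with smooth structure and a conormal boundary condition. It is uniformly parabolic as long as $u$, $1/\psi$ and $\n u$ are bounded. We call $u_0\in C^\infty(\hs)$ {\it admissible} if it satisfies the boundary condition. We use two standard facts about such problems; see \cite{Li1} for the H\"older estimate of the gradient and \cite[Chapters IV and XIII]{Li2} for the rest.
\begin{itemize}
\item[(P1)] For admissible $u_0$ there is a solution on a short time interval, which is of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth for $t>0$.
\item[(P2)] If a solution satisfies $|u|+1/\psi+|\n u|\le K$ for times in $[t-\tau,t]$, then each of its derivatives at time $t$ is bounded on $\hs$ in terms of $K$, $\tau$, the order and the equation.
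\end{itemize}

Admissible functions are dense in $C^0(\hs)$. Indeed, the boundary condition says that $\p_\mu u=-\cot\theta\,(1+|\n'u|^2)^{1/2}$, where $\n'$ is the gradient along $\p\hs$. Choose $\eta\in C_c^\infty(\rr)$ with $\eta(0)=0$ and $\eta'(0)=1$. Adding $\e\eta(z/\e)f$ to a smooth function leaves its boundary values unchanged and changes its normal derivative by $-f$. A suitable smooth $f$, independent of $\e$, makes the sum admissible.

\medskip

\noindent{\it Proof of Theorem \ref{main}.}
(i) Let $u$ be a solution on $(0,T)$ with $\e_0\le|\O_t|\le|\bb|-\e_0$, and let $0<\tau<T$. We apply Proposition \ref{C0}, then Proposition \ref{C1} starting at time $\tau/4$, and then (P2). This gives
\begin{equation}\label{all}
\|u\|_{C^j(\hs\times[\tau,T))}\le C(j,\tau,n,k,\theta,\e_0).
\end{equation}
By (P1) and \eqref{all}, the solution with admissible initial data exists for all time.

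Now let $\O_0=\{s>u_0\}$ be as in the theorem. Truncating $u_0$ and then approximating, we find admissible functions $u_0^i$ whose domains satisfy $|\O_0^i\triangle\O_0|\to0$. For large $i$ the solutions $u^i$ satisfy \eqref{all} with a common $\e_0$. So a subsequence converges smoothly on compact subsets of $\hs\times(0,\infty)$ to a solution $u$. By Proposition \ref{contr}, $|\O_t^i\triangle\O_t^l|\le|\O_0^i\triangle\O_0^l|$. Letting $l\to\infty$ along the subsequence, we get $|\O_t^i\triangle\O_t|\le|\O_0^i\triangle\O_0|$. Hence
$$\limsup_{t\to0}|\O_t\triangle\O_0|\le2|\O_0^i\triangle\O_0|$$
for every large $i$, and the initial condition holds. Uniqueness and the remaining assertions of (i) follow by applying Proposition \ref{contr} on $[\tau,t]$ and letting $\tau\to0$.

\smallskip
(ii) We now take $w=u-\g_b$ and $m(y,r)=\psi(y,\g_b+r)^{-n-1}$, with $b$ as in the theorem. Set $\Lambda=\Lambda_b$ and
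$$m_0=m(\cdot,0),\qquad B_0=\psi(\cdot,\g_b)^{-n}D\om(\n\g_b).$$
On $\cc_b$ we have $h=1/(\psi v)$ and $dA=\psi^{-n}v\,d\s$, and the inverse of the induced metric is $\psi^2v\,D\om(\n\g_b)$. So the quotient in \eqref{eig} equals $\int\<B_0\n f,\n f\>/\int m_0f^2$. Hence, for all $f$,
\begin{equation}\label{poinc}
\Lambda\min_{r\in\rr}\int m_0(f-r)^2\le\int\<B_0\n f,\n f\> .
\end{equation}
Along the solution, define
$$\bar m=\int_0^1m(y,\tau w)\,d\tau,\qquad B=\psi^{-n}\int_0^1D\om(\n\g_b+\tau\n w)\,d\tau,$$
so that $\psi^{-n}\xi=B\n w$. Define also
$$E(t)=\int\Big(\int_0^wr\,m(y,r)\,dr\Big),\qquad\mathcal D(t)=\int\<B\n w,\n w\> .$$
By \eqref{entropy}, $E'=-\mathcal D$. The equality $|\O_t|=|\widehat\cc_b|$ means that $\int\bar mw=0$.

Let $t\ge1$ and $\beta(t)=\|w(\cdot,t)\|_{C^1}$. All constants below depend only on the quantities listed in (ii). By \eqref{all}, $\beta\le C$. The functions $m$, $\psi$ and the matrix $D\om$ are smooth and positive. Therefore $B\ge e^{-C\beta}B_0$, and
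$$e^{-C\beta}m_0\le m(y,r)\le e^{C\beta}m_0\qquad\text{for $r$ between $0$ and $w(y,t)$.}$$
With $\int\bar mw=0$ and \eqref{poinc} we obtain, enlarging $C$ from one inequality to the next,
\begin{align*}
2E&\le e^{C\beta}\int\bar mw^2=e^{C\beta}\min_r\int\bar m(w-r)^2\\
&\le e^{C\beta}\min_r\int m_0(w-r)^2\le\frac{e^{C\beta}}{\Lambda}\mathcal D .
\end{align*}
Consequently,
\begin{equation}\label{ode}
E'\le-2\Lambda e^{-C\beta}E\le-2\Lambda(1-C\beta)E .
\end{equation}
Since $\beta$ is bounded, the first inequality shows that $E$ decays exponentially. Now $E$ is comparable to $\|w\|_{L^2}^2$. Interpolation with \eqref{all} gives $\beta(t)\le Ce^{-t/C}$, and so $\int_1^\infty\beta\,dt\le C$. The second inequality in \eqref{ode} then yields
\begin{equation}\label{decay}
E(t)\le Ce^{-2\Lambda t}E(1),\qquad t\ge1,
\end{equation}
and $E(1)\le C$ by \eqref{all}.

The function $w$ solves the homogeneous linear problem
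$$\p_tw=\psi^{n+1}\div(B\n w),\qquad\<B\n w,\mu\>=0 .$$
For $t\ge1$ this problem is uniformly parabolic, and all derivatives of its coefficients are bounded by \eqref{all}. Linear parabolic estimates give, for $t\ge2$,
$$\|w(\cdot,t)\|_{C^j}\le C\sup_{\tau\in[t-1,t]}\|w(\cdot,\tau)\|_{L^2}\le Ce^{-\Lambda t}.$$
For $1\le t\le2$ we use \eqref{all}. This proves (ii).

\smallskip
(iii) Let $f$ be a minimizer in \eqref{eig}. It is smooth, and after normalization
$$\div(B_0\n f)=-\Lambda m_0f,\quad\<B_0\n f,\mu\>=0,\quad\int m_0f=0,\quad\int m_0f^2=1 .$$
For small $\e>0$, start the flow from $w_0=\e f+r_\e$, where the constant $r_\e$ is chosen so that the enclosed volume is $|\widehat\cc_b|$. Then $w_0$ vanishes somewhere, so $r_\e=O(\e)$. Comparison with caps gives $|w|\le C\e$ for all time. Since $E$ is non-increasing, \eqref{decay} shows that $E(t)\le C\e^2e^{-2\Lambda t}$ for all $t>0$, with $C$ independent of $\e$. Using $\mathcal D=-E'$ and integrating by parts, we find
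\begin{equation}\label{err}
\int_0^\infty e^{\Lambda t}(E+\mathcal D)\,dt\le C\e^2 .
\end{equation}

Consider
$$J(t)=\int f\,\Big(\int_0^wm(y,r)\,dr\Big)=\int m_0fw+O(E).$$
By (i), $J$ is continuous at $t=0$, and $J(0)=\e+O(\e^2)$. By \eqref{mono},
$$|\psi^{-n}\xi-B_0\n w|\le C|w||\xi|+C\Theta(\n w)\le C\big(w^2+\<\xi,\n w\>\big).$$
Hence \eqref{scalar} gives
$$J'=-\int\psi^{-n}\<\xi,\n f\>=-\int\<B_0\n w,\n f\>+O(E+\mathcal D)=-\Lambda J+O(E+\mathcal D).$$
By \eqref{err}, $e^{\Lambda t}J(t)\ge\e-C\e^2\ge\e/2$ for all $t$, provided $\e$ is small. Since $J(t)\le\max|f|\cdot|\O_t\triangle\widehat\cc_b|$, this proves (iii). \qed

\begin{remark}
Let $k=0$, $\theta=\pi/2$ and $b=0$. Then $\cc_0$ is the flat unit $n$-ball and $h=(1+|x|^2)/2\in[\frac12,1]$. So $\Lambda_0$ is at least one quarter of the first non-zero Neumann eigenvalue of the Laplacian on the unit $n$-ball. For $n=2$ this is the case in which exponential convergence was left open in \cite{WX}.
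\end{remark}

\noindent{\it Proof of Corollary \ref{coro}.}
The hypersurface $\S_0$ is the graph of a function $u_0$, which is continuous because $\S_0$ is compact. Given $\e>0$, choose admissible functions $u_0^\pm$ with
$$u_0-\e\le u_0^-\le u_0\le u_0^+\le u_0+\e .$$
By Theorem \ref{main}(i), the corresponding solutions satisfy $u^-\le u\le u^+$. By (P1), $u^\pm$ are continuous up to $t=0$. Hence $\limsup_{t\to0}\|u(\cdot,t)-u_0\|_{C^0}\le\e$, which proves the first claim. If $u_0$ is itself admissible, then by uniqueness $u$ is the classical solution given by (P1). \qed

\medskip

\noindent{\it Proof of Theorem \ref{main2}.}
Here $\psi=e^s+\ell$ is increasing in $s$ and positive on the graph of $\g_{b_0}$. Choose $b_1<b_0$ such that $\psi$ is still positive on the graph of $\g_{b_1}$. Then \eqref{growth} holds on the region $\{s\ge\g_{b_1}\}$. By Proposition \ref{contr}, a solution which starts in this region stays there. This replaces the lower bound for $u$ in Proposition \ref{C0}. The proof of the upper bound used only \eqref{growth} in this region and a positive lower bound for $|\O_t|$, so it applies as well. (In that proof one may take $r_0>b_1$; the function $g_p$ vanishes for $r\le r_0$.) Together with Proposition \ref{C1} and (P2), this gives \eqref{all} for such solutions.

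The approximating data in the proof of (i) can be chosen in $\{s\ge\g_{b_1}\}$. Since $0<|\O_0|\le|\widehat\cc_{b_0}|$, the cap with the same volume as $\O_0$ exists and has $b\ge b_0$. So the data used in the proof of (iii) lie in this region too, if $\e$ is small. The rest of the proof of Theorem \ref{main} is unchanged. \qed

\end{document}
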